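\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Seifert surfaces and the Kontsevich integral]
{Concordance of Seifert surfaces and the Kontsevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knots with concordant Seifert surfaces are concordant and $S$-equivalent.
Myers raised the question of whether they have anything more in common.
This paper shows that the rational form of the Kontsevich integral, taken
modulo the diagrams which contain a cycle with trivial labels, is invariant
under topological concordance of Seifert surfaces. The quotient is infinite
dimensional in every loop order at least two, and for knots of Alexander
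polynomial one it is exactly the part of the connected terms which is
invariant. It follows that for every knot $K$ there are infinitely many
hyperbolic knots which are smoothly concordant and $S$-equivalent to $K$,
no two of which have topologically concordant Seifert surfaces. In
particular Freedman's theorem that knots of Alexander polynomial one are
topologically slice has no analogue for Seifert surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Knots and Seifert surfaces in $S^3$ will be smooth and oriented, and
Seifert surfaces will be connected. Concordances will be considered in both
the smooth and the topological (locally flat) categories.

Following Myers \cite{Myers}, call Seifert surfaces $F$ and $F'$
\textit{concordant} if they are the two ends of an embedded copy of
$F\times[0,1]$ in $S^3\times[0,1]$, with compatible orientations. Call two
knots \textit{surface concordant} if they are related by the equivalence
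relation generated by having concordant Seifert surfaces. There is no
restriction on the genus of the surfaces, and one may change surfaces
between one concordance and the next.

Myers showed that surface concordant knots are concordant and
$S$-equivalent. He also proved that every Seifert surface other than a disk
is smoothly concordant to one bounded by a hyperbolic knot of arbitrarily
large volume, whose group maps onto the group of the original knot. This
recovers theorems of Friedl, of Kawauchi, and of Silver and Whitten. In
Section 7 of \cite{Myers} he took up the question of whether the relation
has invariants beyond those of concordance and $S$-equivalence. He showed
that one candidate, knot Floer homology, is not such an invariant.

The question is most delicate for knots of Alexander polynomial one. They
are $S$-equivalent to the trivial knot, and their groups have no nonabelian
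solvable quotients. By Freedman's theorem \cite[11.7B]{FQ} they bound
locally flat disks whose complements have infinite cyclic fundamental
group. One might therefore expect all of them to be topologically surface
concordant to the trivial knot. They are not.

The obstruction comes from the rational form $Z(K)$ of the Kontsevich
integral, due to Kricker \cite{Kricker} and to Garoufalidis and Kricker
\cite{GK}. This is a series of trivalent graphs whose edges are labelled by
rational functions of $t$. The degree of a graph is its number of vertices.
Call an embedded circle in such a graph a \textit{plain cycle} if all of
its edges have the label $1$. Let $\I$ be the closed span of the graphs
which have a plain cycle.

\begin{thm}\label{thm:inv}
If $K$ and $K'$ are topologically surface concordant, then
$Z(K)-Z(K')\in\I$.
\end{thm}

The degree two part of $Z$ is, up to normalization and denominators,
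Rozansky's $2$-loop polynomial. It may be regarded as a function of three
variables $x,y,z$ with $xyz=1$. In this degree the theorem says that the
function is an invariant modulo sums $r(x)+r(y)+r(z)$. The main
application answers Myers' question for every knot.

\begin{thm}\label{thm:main}
Let $K$ be a knot and let $n\geq2$ be even. There are smoothly slice knots
$R_1,R_2,\ldots$ of Alexander polynomial one such that the knots
$K_i=K\#R_i$ have the following properties.
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item $K_i$ is smoothly concordant and $S$-equivalent to $K$.
\item The groups of $K_i$ and $K$ have isomorphic quotients by each of
their derived subgroups, and $Z(K_i)$ agrees with $Z(K)$ in degrees less
than $n$.
\item No two of $K,K_1,K_2,\ldots$ are topologically surface concordant.
\item The least genus of a knot which is topologically surface concordant
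to $K_i$ tends to infinity with $i$.
\end{enumerate}
There are also hyperbolic knots of arbitrarily large volume which satisfy
\textup{(a)}, \textup{(c)}, and \textup{(d)}.
\end{thm}

Taking $K$ to be trivial gives the following.

\begin{cor}
For every $g$ there is a smoothly slice knot of Alexander polynomial one
none of whose Seifert surfaces is topologically concordant to a Seifert
surface for a knot of genus at most $g$.
\end{cor}

For knots of Alexander polynomial one Theorem \ref{thm:inv} cannot be
improved. Let $z_n(K)$ be the part of $Z(K)$ consisting of connected graphs
of degree $n$. Graphs all of whose labels are $1$ only record the ambient
homology sphere, so they are discarded in the next statement.

\begin{thm}\label{thm:sharp}
Let $w$ be a linear functional on the span of the connected diagrams of
degree $n\geq2$ which vanishes on those having all labels equal to $1$.
Regard $w\circ z_n$ as a function on knots of Alexander polynomial one.
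The following are equivalent.
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item It is invariant under topological surface concordance.
\item It is invariant under smooth surface concordance.
\item $w$ vanishes on every connected diagram with Laurent polynomial
labels and a plain cycle.
\end{enumerate}
On the other hand, it is invariant under smooth concordance only if it is
identically zero.
\end{thm}

The proofs build on several earlier results. Habegger and Masbaum
\cite{HM} showed that the tree part of the Kontsevich integral of a string
link is governed by Milnor's invariants. Theorem \ref{thm:inv} comes from
applying this to the bands of a Seifert surface. Ohtsuki \cite{Ohtsuki}
expressed the $2$-loop polynomial in terms of finite type invariants of
those bands and used this to bound the genus. Garoufalidis and Teichner
\cite{GT} used the $2$-loop polynomial to show that a knot of Alexander
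polynomial one need not have a Seifert surface of minimal Seifert rank.
Garoufalidis and Levine \cite{GL} and Conant and Teichner \cite{CT} showed
that surgery on a clasper with a cycle preserves the concordance class of a
knot, and the last sentence of Theorem \ref{thm:sharp} is essentially due
to them. The new point is that a concordance of surfaces can only
contribute cycles which do not wind around the knot, and that the diagrams
which remain do not cancel.

These results stop short of a classification. The invariants depend only on
the Milnor invariants of the bands. Thus they do not decide whether every
untwisted Whitehead double is topologically surface concordant to the
trivial knot.

Section 2 recalls the tools. Section 3 associates a string link to a
Seifert surface, and Section 4 uses it to prove Theorem \ref{thm:inv}.
Section 5 constructs knots with prescribed leading terms. Section 6 defines
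functions on diagrams which vanish on $\I$. Section 7 proves Theorem
\ref{thm:main}, using a finiteness result from the Appendix. Section 8
proves Theorem \ref{thm:sharp}.

\section{Preliminaries}

A \textit{diagram} is a finite trivalent graph with a cyclic order at each
vertex. Each edge is oriented and labelled by an element of $\QQ(t)$ having
no pole at $t=1$. Let $\A$ be the rational vector space spanned by
diagrams, completed by degree, modulo the following relations.
\begin{itemize}
\item The antisymmetry relation, and the IHX relation with central edge
labelled $1$.
\item Linearity over $\QQ$ in each label.
\item Reversing an edge replaces its label $r(t)$ by $r(t^{-1})$.
\item Holonomy: at any one vertex one may multiply the labels of the
incoming edges by $t$ and those of the outgoing edges by $t^{-1}$.
\end{itemize}
The relations preserve the degree and the number of components. Disjoint
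union makes $\A$ an algebra in which $\I$ is an ideal.

The construction of $Z(K)\in\A$ is as follows; see
\cite{Kricker, GK, Moussard}. Let $U$ be the trivial knot. A
\textit{surgery presentation} of $K$ is a framed link $\Lambda$ in $S^3-U$,
each component of which has linking number zero with $U$, such that surgery
on $\Lambda$ turns $U$ into $K$.

\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item Cut $\Lambda$ along a disk bounded by $U$ and take the Kontsevich
integral of the resulting framed tangle. Close the strands up again,
marking each cut point with $t^{\pm1}$, and multiply each component by the
usual normalizing element.
\item Choose a base point on each component. Push the marks onto the dashed
edges which meet the components, and apply the inverse of the
symmetrization map $\chi$. This gives a series of unitrivalent graphs with
Laurent polynomial labels whose legs are indexed by the components of
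$\Lambda$. It has the form $\exp(W/2)\sqcup H$. Here $W$ is the equivariant
linking matrix of $\Lambda$, written as a sum of struts, and $H$ contains no
struts. One has $\det W=\pm\Delta_K$, where $\Delta_K$ is the symmetrized
Alexander polynomial.
\item Join the legs of $H$ in pairs in all possible ways, inserting the
corresponding entry of $-W^{-1}$ at each junction. Multiply by a
normalizing series, all of whose labels are $1$, which depends only on the
size and the signature of $W(1)$.
\end{enumerate}
The result does not depend on the choices. The same definition applies to
knots in integral homology spheres.

The Milnor invariants of a framed string link are the coefficients of the
Magnus expansions of its framed longitudes. The Kontsevich integral of a
string link will be taken with the same fixed parenthesization at both
ends.

\begin{thm}[Habegger--Masbaum]\label{thm:HM}
If two framed string links have the same Milnor invariants of all lengths,
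then the difference of their Kontsevich integrals is a series of diagrams
each of which has a cycle in its dashed part.
\end{thm}

Indeed, let $Z^t$ denote the Kontsevich integral modulo such diagrams. It
is multiplicative, and by \cite[Theorem 6.1]{HM} it equals $1$ on a string
link all of whose Milnor invariants vanish. If $L$ and $L'$ have the same
invariants and $\overline L$ is the concordance inverse of $L$, then this
applies to both $L\overline L$ and $L'\overline L$. Hence
$Z^t(L)=Z^t(L')$.

For claspers see Habiro \cite{Habiro}. A \textit{graph clasper} is an
embedded thickened unitrivalent graph with a framed circle, called a
\textit{leaf}, at each univalent vertex. It is a \textit{$Y$-clasper} if
it consists of one trivalent vertex and three leaves. The word vertex will
mean trivalent vertex. Surgery on a graph clasper is surgery on the
following framed link. Each vertex is replaced by zero-framed Borromean
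rings, with one ring for each half-edge. Each edge joining two vertices is
replaced by a clasp between the two corresponding rings. Each edge ending
at a leaf is replaced by a clasp between the ring and the leaf. Components
which are clasped in this way will be called \textit{partners}.

Three standard facts will be used. Breaking an edge into two small leaves
which form a Hopf link does not change the surgery. Surgery on a
$Y$-clasper is trivial if one of its leaves is zero-framed and bounds a
disk missing everything else. Surgery on a $Y$-clasper preserves the
linking numbers of curves in its complement.

The following formula is due to Garoufalidis and Rozansky \cite{GR} when
$\Delta_K=1$. For arbitrary knots it is a case of the splitting formula in
\cite{Moussard}.

\begin{thm}\label{thm:split}
Let $Y_1,\ldots,Y_n$ be disjoint $Y$-claspers in $S^3-K$ whose leaves have
linking number zero with $K$. Lift each of them to the infinite cyclic
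cover. For $S\subset\{1,\ldots,n\}$ let $K_S$ be the result of surgery on
the $Y_i$ with $i\in S$. Then $\sum_S(-1)^{|S|}Z(K_S)$ vanishes in degrees
less than $n$. Up to a nonzero constant its degree $n$ part is the sum, over
all pairings of the $3n$ leaves, of the diagram having a vertex for each
$Y_i$ and an edge for each pair, labelled by the equivariant linking number
of the pair.
\end{thm}

\section{Gathering the bands}

Fix $g\geq1$. Let $F_0$ be the standard genus $g$ Seifert surface for $U$,
regarded as a disk with $2g$ bands. Let $B$ be a regular neighborhood of
the disk, and let $Q$ be the closure of $S^3-B$. The bands form a trivial
tangle in $Q$. Choose a product structure $Q=D^2\times[0,1]$ in which they
are vertical and untwisted.

Given a framed string link $L$ in $Q$ with $2g$ components, let $F(L)$ be
the surface obtained from $F_0$ by replacing the vertical bands by bands
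which follow $L$. It comes with an embedding of $F_0$ onto it which is the
identity in $B$.

\begin{lem}\label{lem:std}
Every embedding of $F_0$ in $S^3$ is isotopic to one of the form $F(L)$.
\end{lem}

\begin{proof}
Any two embeddings of a disk are ambient isotopic, so one may assume that
the given embedding is the identity on $F_0\cap B$. Make the bands thin and
push the rest of them out of $B$. Their cores then form a string link in
$Q$. Since the surface is orientable, each band has a whole number of full
twists. These numbers give the framing.
\end{proof}

\begin{lem}\label{lem:milnor}
Topologically concordant Seifert surfaces of genus $g$ are isotopic to
surfaces $F(L)$ and $F(L')$, where $L$ and $L'$ have the same Milnor
invariants of all lengths.
\end{lem}

\begin{proof}
Parametrize the concordance by $F_0\times[0,1]$ and apply Lemma
\ref{lem:std} at both ends. Let $V$ be the union of $B$ and tubular
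neighborhoods of the vertical arcs. It is a thickening of $F_0$. By Brown's
theorem \cite{Brown} the concordance is bicollared away from
$\bd F_0\times[0,1]$. After shrinking $F_0$ slightly one therefore gets an
embedding of $V\times[0,1]$ in $S^3\times[0,1]$ with bicollared frontier.
At its two ends it may be taken to be the identity on $B$ and to carry the
tubes onto the framed tubular neighborhoods of $L$ and $L'$.

Let $E$ be the closure of the complement of its image. The ends of $E$ are
the exteriors $X$ and $X'$ of $L$ and $L'$ in $Q$, and the rest of $\bd E$ is
$\bd V\times[0,1]$. By the Mayer--Vietoris sequence the inclusions of $X$
and $X'$ into $E$ are homology isomorphisms. By Stallings' theorem
\cite{Stallings} they induce isomorphisms on all lower central quotients of
the fundamental groups.

The resulting isomorphisms between the quotients of $\pi_1(X)$ and
$\pi_1(X')$ commute with the maps from $\pi_1(\bd V)$. The meridians and
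the framed longitudes of the two string links are the images of the same
elements of $\pi_1(\bd V)$. So, modulo each term of the lower central
series, the longitudes are the same words in the meridians.
\end{proof}

\section{Proving invariance}

The next lemma is the familiar surgery description of infection by a string
link. It moves $L$ off the knot and into the surgery link.

\begin{lem}\label{lem:surg}
The knot $\bd F(L)$ has a surgery presentation $\Lambda(L)$ which meets a
certain box in a copy of $L$. The box is disjoint from a disk bounded by
$U$. The box, the disk, and the part of $\Lambda(L)$ outside the box do not
depend on $L$.
\end{lem}

\begin{proof}
Arrange the vertical bands of $F_0$ in parallel planes. Put a copy of $L$
in a box beside them which crosses these planes. Close up its $i$th strand
by an arc in the $i$th plane which runs alongside the $i$th band. Call the
resulting framed knot $\lambda_i$. Let $\eta_i$ be a small zero-framed
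circle which encircles this arc together with the band. Let $\Lambda(L)$ be
the union of the $\lambda_i$ and the $\eta_i$. It is disjoint from $F_0$,
so its components have linking number zero with $U$.

Slide the $i$th band over $\lambda_i$ along the closing arc. The band no
longer passes through $\eta_i$, and it now follows the $i$th strand of $L$
with the given framing. After these slides $\eta_i$ is a zero-framed
meridian of $\lambda_i$, so the two may be erased. This leaves $F(L)$ in
$S^3$. Finally, the box is a ball in $S^3-U$, so a disk bounded by $U$ can
be isotoped off it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
It suffices to treat a single concordance of surfaces. If they are disks
there is nothing to prove. Otherwise Lemma \ref{lem:milnor} allows one to
take $K=\bd F(L)$ and $K'=\bd F(L')$, where $L$ and $L'$ have the same
Milnor invariants. Compute $Z$ from $\Lambda(L)$ and $\Lambda(L')$, making
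the same choices outside the box.

The Kontsevich integral is compatible with composition of tangles. So the
outputs of step (1) are obtained by inserting the integrals of $L$ and $L'$
into one and the same series. By Theorem \ref{thm:HM} their difference is a
series of diagrams each having a dashed cycle which lies in the box. The
edges of such a cycle join trivalent dashed vertices. They do not meet the
link, so they receive no marks in step (2). Thus the cycle is plain.

Plain cycles survive the application of $\chi^{-1}$. To see this, recall
that by the STU relation a diagram on the link equals the symmetrization of
its dashed graph plus a combination of diagrams with fewer legs. Each of
the latter is obtained by permuting legs and merging two of them at a new
trivalent vertex. This does not disturb an existing cycle, and the claim
follows by induction on the number of legs.

Consequently
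\[
\exp(W/2)\sqcup H-\exp(W'/2)\sqcup H'
\]
is a series of graphs with plain cycles. Its terms which consist of a
single strut therefore vanish, so $W=W'$. Taking the terms without struts
shows that $H-H'$ is a series of strutless graphs with plain cycles. Step
(3) is the same linear operation for the two knots, and it changes only the
edges which end in legs. Hence $Z(K)-Z(K')\in\I$.
\end{proof}

The proof gives two further facts. Since $W=W'$, topological surface
concordance preserves $\Delta_K$. If $\Delta_K=1$, then $W^{-1}$ has
Laurent polynomial entries. In that case $Z(K)$ is a series of diagrams
with Laurent polynomial labels, and $Z(K)-Z(K')$ is a series of such
diagrams with plain cycles.

\section{Building concordances from claspers}

The first lemma is a version of the results of \cite{GL, CT}. A proof is
included because the statement is needed for surfaces as well as knots.

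\begin{lem}\label{lem:conc}
Let $X$ be a knot or a Seifert surface, and let $G$ be a connected graph
clasper in $S^3-X$ whose underlying graph contains a cycle. Suppose that
some leaf is zero-framed and bounds a disk in $S^3$ whose interior misses
$G$. Then surgery on $G$ yields $S^3$, and it carries $X$ to a knot or
surface $X_G$ which is smoothly concordant to $X$.
\end{lem}

\begin{proof}
Since the graph is connected and has a cycle, the edges joining vertices
can be oriented so that every vertex has an incoming edge. In the surgery
link put a dot on the ring at the tail of each such edge. Also put a dot on
each ring whose partner is a leaf. Exactly one member of each pair of
partners is dotted, and at most two of the three rings at each vertex are
dotted. So the dotted circles bound disjoint disks in a small neighborhood
of the edges and vertices of $G$. These disks miss $X$.

Attach $1$-handles to $S^3\times[0,1]$ as prescribed by the dotted circles,
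and attach $2$-handles along the other components. The resulting cobordism
$N$ contains $X\times[0,1]$. Its upper boundary, together with
$X\times\{1\}$, is the result of surgery on $G$. It remains to cancel the
handles, ignoring $X$.

Suppose that one member of a pair of partners is a meridian of the other,
and is either dotted or zero-framed. If it is dotted, then the two handles
cancel and may be erased. If it is zero-framed, then the other $2$-handles
can first be slid over it so as to free them from the dotted partner. Again
the effect is to erase the pair.

The given leaf is a zero-framed meridian of its partner, so this pair can
be erased. Once one of the Borromean rings at a vertex has been erased, the
other two come apart, and each becomes a meridian of its own partner. These
pairs can be erased in turn. Since $G$ is connected, the process erases the
whole link. Thus $N$ is diffeomorphic to $S^3\times[0,1]$ relative to its
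lower boundary.
\end{proof}

Call a connected diagram \textit{basic} if one non-separating edge $e$ has
a label $t^b-1$ with $b\neq0$ and all the other labels are powers of $t$.

\begin{lem}\label{lem:real}
Let $K$ be a knot and let $D$ be a basic diagram of degree $n\geq2$. There
is a smoothly slice knot $R$ with $\Delta_R=1$ such that $K\#R$ is
$S$-equivalent to $K$ and
\[
Z(K\#R)-Z(K)=cD+(\text{terms of degree greater than }n)
\]
for some $c\neq0$. If $D$ has a plain cycle, then $K\#R$ is smoothly
surface concordant to $K$.
\end{lem}

\begin{proof}
Cut $D$ at the middle of $e$. The resulting graph is connected and has
first Betti number $n/2\geq1$. Let $B_0$ be a ball which meets $K$ in an
unknotted arc. In a small ball in $B_0-K$ choose a clasper with this
underlying graph, whose two leaves $\ell_1$ and $\ell_2$ are zero-framed and
bound disjoint disks missing the rest of the clasper.

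Push a finger of $\ell_2$ through the disk bounded by $\ell_1$, so that it
meets the disk in two points of opposite sign. Now isotop the clasper in
$B_0$, allowing it to cross $K$ but keeping $\ell_1$ fixed. Make one of the
two arcs into which these points divide $\ell_2$ wind $b$ times around $K$,
and make the other wind $-b$ times. Both leaves then have linking number
zero with $K$, and their equivariant linking number is $t^b-1$ up to a
unit. Wind the edges around $K$ so as to remove the power of $t$ in this
unit and to realize the other labels of $D$. Call the result $G$.

Only isotopies in $B_0$ have been used, so $\ell_1$ still bounds a disk in
$B_0$ whose interior misses $G$. Therefore $K_G=K\#R$, where $R$ is obtained
by the same surgery on a trivial knot. By Lemma \ref{lem:conc} the knot $R$
is smoothly slice.

Break every edge of $G$ which joins two vertices into a Hopf pair of
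leaves. This gives $Y$-claspers $Y_1,\ldots,Y_n$ whose leaves all have
linking number zero with $K$. The map from the exterior of $K$ to $S^1$ is
null-homotopic near their union, so $K$ has a Seifert surface which misses
them. The surgeries preserve its Seifert matrix. Thus $K\#R$ is
$S$-equivalent to $K$, and $\Delta_R=1$.

Let $S$ be a nonempty proper subset of $\{1,\ldots,n\}$. Since $G$ is
connected, some $Y_i$ with $i\in S$ has a leaf from a Hopf pair whose other
leaf belongs to no clasper indexed by $S$. So $Y_i$ can be discarded. By
induction $K_S=K$. The alternating sum in Theorem \ref{thm:split} is
therefore $\pm(Z(K_G)-Z(K))$. A leaf in a Hopf pair has nonzero equivariant
linking number only with the other leaf of that pair. So just one pairing
contributes. It joins the leaves in each Hopf pair and joins $\ell_1$ to
$\ell_2$, and the resulting diagram is $\pm D$.

Finally suppose that $D$ has a plain cycle. This cycle does not contain
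$e$. Break edges of $G$ outside the cycle into Hopf pairs until one has a
connected clasper $G'$ whose underlying graph has no other cycle. The
remaining cycle and all the leaves of $G'$ have linking number zero with
$K$. Hence $K$ has a Seifert surface $F$ which misses $G'$. By Lemma
\ref{lem:conc} it is smoothly concordant to $F_{G'}$, whose boundary is
$K\#R$.
\end{proof}

\begin{lem}\label{lem:tele}
Let $D$ be a connected diagram whose labels are powers of $t$, and let
$D^1$ be obtained by replacing all of them by $1$. Then $D-D^1$ is a sum of
basic diagrams. If $D$ has a plain cycle, then so does each summand.
\end{lem}

\begin{proof}
Change the labels different from $1$ to $1$, one at a time. Each successive
difference is a diagram with one label $t^b-1$ and with powers of $t$
elsewhere. It retains any plain cycle of $D$. If the exceptional edge
separates, then applying the holonomy relation at all the vertices on one
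side of it shows that this diagram is zero.
\end{proof}

\section{Counting faces}

It must still be shown that the relations in $\A$ do not force every
diagram into $\I$. The tool is the planar part of the $\mathfrak{gl}_N$
weight system \cite{BN}, with a variable attached to each face.

Let $D$ be a connected diagram of degree $n\geq2$, and put $f=n/2+2$. For a
set $S$ of vertices reverse the cyclic orders at the vertices in $S$ and
thicken the graph to an oriented surface $D_S$. Call the boundary
components of $D_S$ \textit{faces}. If $D_S$ has genus zero, then it has
$f$ faces. Define
\[
\phi(D)=\sum_{S}(-1)^{|S|}\sum_{\text{numberings}}\ \prod_{e}
r_e\bigl(u_{\mathrm{left}(e)}/u_{\mathrm{right}(e)}\bigr)
\ \in\ \QQ(u_1,\ldots,u_f).
\]
The first sum is over those $S$ for which $D_S$ has genus zero, and the
second is over the numberings of the faces by $1,\ldots,f$. Here $r_e$ is
the label of $e$, and $\mathrm{left}(e)$ and $\mathrm{right}(e)$ are the
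numbers of the faces on its two sides. The expression makes sense when
these faces coincide, because $r_e$ has no pole at $1$.

For a nonempty proper subset $J$ of $\{1,\ldots,f\}$ let
$E_J=\sum_{j\in J}u_j\,\bd/\bd u_j$. These operators commute. Put
\[
\Phi(D)=\Bigl(\prod_J E_J\Bigr)\phi(D).
\]

\begin{lem}\label{lem:phi}
$\Phi$ defines a linear map on the subspace of $\A$ spanned by the
connected diagrams of degree $n$. It vanishes on every diagram with a plain
cycle.
\end{lem}

\begin{proof}
Antisymmetry, linearity, and reversal of edges are respected by the
definition of $\phi$. For holonomy, orient the three half-edges at a vertex
inward. The three ratios are then $u_i/u_j$, $u_j/u_k$, and $u_k/u_i$, and
their product is $1$.

For the IHX relation fix the cyclic orders away from the central edge. Each
of the three diagrams has four thickenings near this edge. Contracting the
edge, whose label is $1$, changes neither the surface nor the product. Each
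of the six cyclic orders at the resulting four-valent vertex arises twice,
with opposite signs, exactly as in the expansion of the Jacobi identity for
commutators. So the terms cancel.

Now suppose that $D$ has a plain cycle. In a thickening of genus zero the
cycle separates the faces into two nonempty sets. Let $J$ be the set of
numbers of the faces on one side. An edge of the cycle contributes the
factor $1$. For any other edge the two adjacent faces are either both in
$J$ or both outside it. The product is therefore unchanged when all the
$u_j$ with $j\in J$ are multiplied by the same scalar. Hence it is
annihilated by $E_J$.
\end{proof}

\begin{lem}\label{lem:inf}
For every even $n\geq2$ the values of $\Phi$ on the basic diagrams of
degree $n$ span an infinite dimensional space.
\end{lem}

\begin{proof}
Let $\Gamma$ be the theta graph if $n=2$, the complete graph on four
vertices if $n=4$, and the edge graph of a prism with $n$ vertices if
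$n\geq6$. Embed it in $S^2$ and use the resulting cyclic orders. Its only
thickenings of genus zero are the given one and its mirror image. For $n=2$
this is immediate. For $n\geq4$ it is Whitney's theorem \cite{Whitney} on
$3$-connected planar graphs.

The boundaries of the $f$ faces generate $H_1(\Gamma)$, subject only to the
relation that their sum is zero. So for each $m\geq1$ one can label the
edges by powers of $t$ in such a way that the total exponents around the
faces are the entries of
\[
v=(m,\ldots,m,-(f-1)m).
\]
Call this diagram $D_m$. Since $n$ is even, the two thickenings occur with
the same sign, and
\[
\phi(D_m)=\sum_{\sigma}\bigl(u^{\sigma v}+u^{-\sigma v}\bigr),
\]
where $\sigma$ runs over the permutations of the $f$ entries.

The operator $E_J$ multiplies a monomial by the sum of its exponents with
indices in $J$. No nonempty proper subset of the entries of $v$ has sum
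zero. Therefore $\Phi(D_m)\neq0$. Different values of $m$ involve different
monomials, so the $\Phi(D_m)$ are linearly independent. Finally
$\Phi(D_m^1)=0$ by Lemma \ref{lem:phi}. By Lemma \ref{lem:tele} each
$\Phi(D_m)$ is thus a sum of values of $\Phi$ on basic diagrams.
\end{proof}

Write $\Phi_n(K)=\Phi(z_n(K))$. The relations in $\A$ preserve the degree
and the number of components, so Theorem \ref{thm:inv} and Lemma
\ref{lem:phi} have the following consequence.

\begin{cor}\label{cor:phi}
The rational function $\Phi_n(K)$ is an invariant of topological surface
concordance.
\end{cor}

\section{Separating the knots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:inf} there is a sequence of basic diagrams of degree $n$
whose images under $\Phi$ are linearly independent. Apply Lemma
\ref{lem:real} to $K$ and each of these diagrams to get the knots $R_i$.
Part (a) and the second assertion of (b) follow at once.

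The kernel of the natural map from the group of $K\#R_i$ onto the group of
$K$ is normally generated by the commutator subgroup of the group of $R_i$.
This subgroup is perfect because $\Delta_{R_i}=1$. Hence the kernel lies in
every derived subgroup, which proves the first assertion of (b).

The differences $\Phi_n(K_i)-\Phi_n(K)$ are linearly independent. In
particular they are distinct and nonzero, so (c) follows from Corollary
\ref{cor:phi}.

Fix $g$. Any knot which is topologically surface concordant to $K_i$ has
Alexander polynomial $\Delta_K$ and has the same value of $\Phi_n$ as
$K_i$. By Theorem \ref{thm:finite} in the Appendix the values of $\Phi_n$
on the knots with this polynomial and genus at most $g$ lie in a finite
dimensional space. Only finitely many of the $\Phi_n(K_i)$ can lie in that
space. This proves (d).

By \cite[Theorem 1.1]{Myers} each $K_i$ is smoothly surface concordant to
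hyperbolic knots of arbitrarily large volume. Replacing $K_i$ by one of
them preserves (a), (c), and (d).
\end{proof}

\section{Non-invariance of the remaining diagrams}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Clearly (a) implies (b). That (c) implies (a) follows from Theorem
\ref{thm:inv} and the remarks at the end of Section 4.

Assume (b). Let $D$ be a basic diagram of degree $n$ with a plain cycle.
Lemma \ref{lem:real}, applied to the trivial knot $U$, gives a knot $R$ with
$\Delta_R=1$ which is smoothly surface concordant to $U$ and satisfies
$z_n(R)-z_n(U)=cD$ with $c\neq0$. Thus $w(D)=0$. Since $w$ vanishes on the
diagrams all of whose labels are $1$, Lemma \ref{lem:tele} and linearity in
the labels give (c).

If $w\circ z_n$ is invariant under smooth concordance, then the same
argument applies to every basic diagram, because the knot $R$ is always
smoothly slice. So $w$ vanishes on all connected diagrams with Laurent
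polynomial labels. When $\Delta_K=1$ the element $z_n(K)$ is a combination
of such diagrams, and hence $w(z_n(K))=0$.
\end{proof}

\appendix

\section{Forcing up the genus}

For $n=2$ a sharper form of the following result is given by Ohtsuki's
bound on the degree of the $2$-loop polynomial \cite{Ohtsuki}. The
qualitative statement in all degrees follows quickly from Section 4.

\begin{thm}\label{thm:finite}
Fix $g$, $n$, and a polynomial $\Delta$. As $K$ runs over the knots of
genus at most $g$ with $\Delta_K=\Delta$, the degree $n$ parts of $Z(K)$
span a finite dimensional subspace of $\A$.
\end{thm}

\begin{proof}
One may assume that $g\geq1$. After adding tubes, each such knot bounds a
surface of genus exactly $g$. By Lemmas \ref{lem:std} and \ref{lem:surg} it
has a surgery presentation $\Lambda(L)$ with $4g$ components.

Grade unitrivalent graphs in the usual way, by half the total number of
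univalent and trivalent vertices. Steps (1) and (2) of the construction of
$Z$ apply a linear map, independent of $L$, to the Kontsevich integral of
$L$. This map does not lower the grading, and the space of diagrams on $2g$
strands is finite dimensional in each grading. So in each grading the output
lies in a finite dimensional space which does not depend on $L$.

In particular the powers of $t$ which occur in $W$ are bounded
independently of $L$. Since $\det W=\pm\Delta$, Cramer's rule shows that the
entries of $W^{-1}$ lie in a fixed finite dimensional space of rational
functions.

The series $H$ is the strutless part of the output. A strutless graph with
at most $n$ trivalent vertices has at most $3n$ legs, so its grading is at
most $2n$. Hence the part of $H$ which contributes in degree $n$ also lies
in a fixed finite dimensional space. Step (3) is multilinear in these data,
and there are only finitely many possibilities for its normalizing series.
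The theorem follows.
\end{proof}

\end{document}
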